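\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\ddc}{dd^c}
\newcommand{\Neg}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}

\title[Extension of singular Hermitian metrics]{On the extension of singular Hermitian metrics on holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32L05, 32U05, 32C25, 32J25}
\keywords{singular Hermitian metric, Griffiths positivity, extension theorem, analytic subset, weakly pseudoconvex manifold}

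\begin{document}

\begin{abstract}
Let $E$ be a Griffiths positive vector bundle on a compact complex manifold $X$, and let $V\subset X$ be an arbitrary analytic subset. We prove that every Griffiths semipositive singular Hermitian metric on $E|_V$ extends to such a metric on $E$. This answers the extension problem of Coman--Guedj--Zeriahi in every rank. The theorem also holds for dual Nakano positivity, and on all weakly pseudoconvex manifolds. We obtain as well the higher rank versions of the theorems of Sadullaev--Col\c toiu, Forn\ae ss--Narasimhan and Richberg, and a criterion of Demailly--P\u aun type for Griffiths positivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a connected Hermitian manifold, $V\subset X$ a closed analytic subset, and $E$ a holomorphic vector bundle of rank $r$ on $X$. Positivity of a singular metric on $E$ is defined through the dual metric, so we work on $F:=E^*$. We put $\ddc:=i\partial\bar\partial$, and we fix an integer $1\le m\le r$ and a smooth real $(1,1)$-form $\gamma$, not necessarily closed.

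A \emph{form} on $F$ over a subset of $X$ is a family of Hermitian forms on the fibres. We write $g(\xi)$ for $g(\xi,\xi)$, and $g<h$ means that $h-g$ is positive definite at each point. Let $\Neg(V,\gamma)$ be the set of forms $g\ge0$ over $V$ which are upper semicontinuous on $F|_V$ and satisfy the following two conditions.
\begin{enumerate}[(a)]
\item For every holomorphic disc $f$ in $V$ and every holomorphic section $s$ of $f^*F$, the function $\log g(s)$ is $f^*\gamma$-subharmonic or identically $-\infty$.
\item For every holomorphic map $f$ from an open subset of $\mathbb C^m$ to $V$ and all holomorphic sections $s_1,\dots,s_m$ of $f^*F$, we have, as distributions,
\begin{equation}\label{eq:def}
\sum_{j,k=1}^m\big(\partial_j\bar\partial_k+(f^*\gamma)_{j\bar k}\big)\,g(s_j,s_k)\ge0 .
\end{equation}
\end{enumerate}
The same definition applies to locally closed submanifolds. A smooth metric on $F$ is called \emph{strictly $\gamma$-negative} if its curvature is strictly less than $\gamma\otimes\mathrm{Id}$ on all nonzero tensors of rank at most $m$ in $T_X\otimes F$.

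For $m=1$, condition (b) follows from (a), and $\Neg(V,0)$ consists of the duals of the Griffiths semipositive singular metrics on $E|_V$ in the sense of \cite{BP08,Rau15}. For $m=r$ we get the Nakano seminegative singular metrics on $F$ of \cite{Rau15}; the metric on $E$ is then called dual Nakano semipositive. If $F$ is the trivial line bundle and $\gamma=\omega$, the elements of $\Neg(V,\omega)$ are the forms $e^\varphi|\xi|^2$ with $\varphi$ an $\omega$-plurisubharmonic ($\omega$-psh) function on $V$. So the following problem contains the one posed by Coman--Guedj--Zeriahi in \cite{CGZ13}, see also \cite[Problem 37]{DGZ16}.

\begin{prob}\label{prob}
Suppose that $F$ carries a smooth strictly $\gamma$-negative metric. Is it true that $\Neg(X,\gamma)|_V=\Neg(V,\gamma)$?
\end{prob}

In rank one much is known. The Stein case is due to Sadullaev \cite{Sad82} and Col\c toiu \cite{Col91}. For compact $X$, after the partial results of \cite{CGZ13,CT14,CGZ22,NWZ24}, Ning--Pang--Sun--Wang--Zhou \cite{NPSWZ} answered the problem for submanifolds, and a later version of their preprint concerns reduced complex spaces.

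In higher rank, Deng--Ning--Wang--Zhou \cite{DNWZ} extended \emph{smooth} negatively curved metrics from \emph{submanifolds} of \emph{Stein} manifolds. Regularization theorems on manifolds are in \cite{Rau15,DNWZ,Eq26}. The rank one theorem on $\mathbb P(E)$ only produces a Finsler metric. This is a real loss, since ample bundles need not be Griffiths positive \cite{DX1,OAI}. The rank one proof does not carry over either, because it glues by taking maxima, and the maximum of two Hermitian forms is not Hermitian. The need for a gluing technique in higher rank, with a view to a Demailly--P\u aun theory for vector bundles, is stressed in Pingali's appendix to \cite{DKP}.

We answer Problem~\ref{prob} in every rank, with no condition on the singularities of $V$ or of the metric. Recall that $X$ is \emph{weakly pseudoconvex} if it has a smooth psh exhaustion function. Compact manifolds and Stein manifolds have this property.

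\begin{thm}\label{thm:main}
Let $X$ be weakly pseudoconvex and let $V\subset X$ be a closed analytic subset. Suppose that $F$ carries a smooth strictly $\gamma$-negative metric. Then for every $g\in\Neg(V,\gamma)$ there is $G\in\Neg(X,\gamma)$ with $G|_V=g$. Moreover, $G$ can be taken to be a smooth strictly $\gamma$-negative metric on $X\setminus V$.
\end{thm}

In terms of $E$ we get the following statement.

\begin{thm}\label{thm:E}
Assume either that $X$ is compact and $E$ is Griffiths positive, or that $X$ is Stein and $E$ is arbitrary. Then every Griffiths semipositive singular Hermitian metric on $E|_V$ is the restriction of one on $E$. If $X$ is compact and the given metric has curvature at least $\varepsilon\omega\otimes\mathrm{Id}$ with $\varepsilon>0$, the extension can be chosen with curvature at least $\varepsilon'\omega\otimes\mathrm{Id}$ for some $\varepsilon'>0$. The same holds with ``dual Nakano'' in place of ``Griffiths''.
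\end{thm}

When $X$ is a ball, this is the analogue for Hermitian metrics of the local extension theorem of Forn\ae ss--Narasimhan \cite{FN80}. The main step in the proof is an approximation theorem. For continuous $g$ it is a Richberg theorem \cite{Ric68} for vector bundles on singular sets.

\begin{thm}\label{thm:approx}
Let $X$ be any complex manifold on which $F$ carries a smooth strictly $\gamma$-negative metric. Let $g\in\Neg(V,\gamma)$, let $K\subset V$ be compact, and let $h>g$ be a continuous form over $K$. Then there is a smooth form $H$ on $X$ which is a strictly $\gamma$-negative metric near $K$ and satisfies $g<H<h$ over $K$.
\end{thm}

The method also tells us when a smooth strictly negative metric exists.

\begin{thm}\label{thm:criterion}
For a compact analytic subset $V$ of a complex manifold $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $F$ carries a smooth strictly $\gamma$-negative metric on a neighborhood of $V$.
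\item For every irreducible analytic subset $Z\subset V$ there are a proper analytic subset $Z'\subset Z$ containing $Z_{\mathrm{sing}}$, a number $\varepsilon>0$, and a bounded form $g\in\Neg(Z\setminus Z',\gamma-\varepsilon\omega)$ which is positive definite at each point of $Z\setminus Z'$.
\end{enumerate}
\end{thm}

Thus a bundle on a compact manifold is Griffiths positive if and only if its restriction to each subvariety has a strictly positive singular metric which is finite on a nonempty Zariski open set. In rank one this is the gluing part of the Demailly--P\u aun theorem, see \cite{Pau98} and \cite[Proposition 3.3]{DP04}.

\begin{rem}
To pass from Theorem~\ref{thm:approx} to Theorem~\ref{thm:main} we use the scheme of \cite{NPSWZ}: the approximants are inserted one at a time, on neighborhoods over which no control is required. Two ingredients replace the maxima. The first is a patching lemma by convex combinations (Lemma~\ref{lem:patch}). The second, which is the core of the paper, is an inequality dual to Theorem~\ref{thm:approx} (Proposition~\ref{prop:key}), proved by induction on the singular strata of $V$. The use of duality goes back to Edwards \cite{Edw66} and Harvey--Lawson \cite{HL83}; Du--Xie \cite{DX2} applied convex separation to smooth Griffiths positive metrics. The splitting along a stratum is modelled on cut-off theorems for currents \cite{Bas94}.

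We do not treat Nakano positive metrics on $E$, since that condition is not linear in the dual metric. Theorem~\ref{thm:criterion} is not a numerical criterion.
\end{rem}

\section{Preliminaries}

We fix a smooth metric $g_0$ on $F$ and write $|\xi|^2=g_0(\xi)$. No curvature assumption on $g_0$ is made before Section~\ref{sec:approx}. The letters $c,C$ denote positive constants which may change from line to line.

Take local coordinates $(x_j)$ and a holomorphic frame of $F$. Let $u=\sum_j\partial/\partial x_j\otimes u_j\in T_{X,x}\otimes F_x$. For a function $\varphi$, a real $(1,1)$-form $\beta=i\sum\beta_{j\bar k}dx_j\wedge d\bar x_k$ and a form $H$, put
\[
\partial\varphi\cdot u:=\sum_j(\partial_j\varphi)u_j\in F_x,\qquad
\langle\beta,H\rangle:=\sum_{j,k}\beta_{j\bar k}H(u_j,u_k).
\]
Then $\langle\beta,H\rangle\ge0$ if $\beta\geq0$ and $H\ge0$, and $\langle i\partial\varphi\wedge\bar\partial\varphi,H\rangle=H(\partial\varphi\cdot u)$ for real $\varphi$. For smooth $H$ and $\eta,\zeta\in\mathbb C^r$, put
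\begin{align*}
LH(u,\eta)&:=\sum_{j,k}(\partial_j\bar\partial_kH)(u_j,u_k)+2\re\sum_j(\partial_jH)(u_j,\eta)+H(\eta)+\langle\gamma,H\rangle,\\
DH(\zeta)&:=\sum_j(\partial_jH)(u_j,\zeta)+H(\eta,\zeta).
\end{align*}
Thus $LH(u,\eta+\zeta)=LH(u,\eta)+2\re DH(\zeta)+H(\zeta)$. The left side of \eqref{eq:def} for $H$ equals $LH(u,\eta)$ with $u=\sum\partial_jf\otimes s_j$ and $\eta=\sum\partial_js_j$.

A change of frame $\xi\mapsto A\xi$ acts by $(u,\eta)\mapsto(Au,A\eta+\sum(\partial_jA)u_j)$. So the pairs $(u,\eta)$ form a vector bundle, on which $LH$ and $DH$ are globally defined. We fix a Hermitian norm on this bundle. For $K\subset X$, let $\Sigma_K$ be the set of unit vectors $(u,\eta)$ over $K$ with $\operatorname{rank}u\le m$. It is compact if $K$ is. Minimizing in $\eta$ shows that $LH>0$ on $\Sigma_K$ if and only if $H$ is a strictly $\gamma$-negative metric near $K$. Such metrics satisfy (a) and (b), and both conditions pass to decreasing limits.

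For smooth real $\varphi$ the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
L(\varphi H)=\varphi LH+2\re DH(\partial\varphi\cdot u)+\langle\ddc\varphi,H\rangle .
\end{equation}
We shall use three consequences of it:
\begin{align}
L(e^\varphi H)(u,\eta)&=e^\varphi\big(LH(u,\eta+\partial\varphi\cdot u)+\langle\ddc\varphi,H\rangle\big),\label{eq:exp}\\
L(\varphi^2H)&=2\varphi L(\varphi H)-\varphi^2LH+2H(\partial\varphi\cdot u),\label{eq:square1}\\
L(\varphi^2H)(u,\eta)&=LH(\varphi u,\varphi\eta+2\partial\varphi\cdot u)+\langle\ddc\varphi^2,H\rangle-4H(\partial\varphi\cdot u).\label{eq:square2}
\end{align}

We rely on the following two known results.

\begin{thm}[{\cite[Theorem 5.3.1]{FN80}}]\label{thm:FN}
Let $w$ be an upper semicontinuous function on an analytic set $V\subset X$ which is subharmonic or identically $-\infty$ along every holomorphic disc in $V$. Then, near each point of $V$, $w$ is the restriction of a psh function on an open subset of $X$.
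\end{thm}

\begin{lem}[{\cite[Lemma 5]{Dem90}}]\label{lem:pole}
For each closed analytic subset $S\neq X$ there is a quasi-psh function on $X$ which is smooth on $X\setminus S$ and has logarithmic poles along $S$.
\end{lem}

Let $g\in\Neg(V,\gamma)$ and let $s$ be a local holomorphic section of $F$. By (a), $\ddc g(s)\ge-g(s)\gamma$ along discs in $V$, and $g(s)$ is locally bounded. Hence, in a small coordinate ball,
\begin{equation}\label{eq:qpsh}
g(s)+A|x|^2\ \text{ is subharmonic along discs in $V$, for $A$ large.}
\end{equation}

\begin{lem}\label{lem:cutoff}
Let $S\subset X$ be a closed analytic subset, $Y\subset X$ a compact set, and $O$ an open neighborhood of $S\cap Y$. There are smooth functions $\varphi_N\colon X\to[0,1]$, $N\ge1$, which vanish near $S\cap Y$, equal $1$ near $Y\setminus O$, tend to $1$ pointwise on $Y\setminus S$, and satisfy
\begin{equation}\label{eq:cutoff}
\ddc\varphi_N\ge N\,i\partial\varphi_N\wedge\bar\partial\varphi_N-\omega/N\quad\text{at the points of }Y.
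\end{equation}
\end{lem}

\begin{proof}
If $S=X$, take $\varphi_N=0$. Otherwise let $v$ be given by Lemma~\ref{lem:pole}. Choose $\theta\in C_c^\infty(O)$ with $0\le\theta\le1$ and $\theta=1$ near $S\cap Y$, and normalize $v\le0$ on $\supp\theta$. Let $Y'$ be a neighborhood of $Y$ such that $\theta=1$ near $S\cap Y'$. The function $\psi=\theta v-1\le-1$ is smooth on $Y'\setminus S$, and $\ddc\psi\ge-C\omega$ on $Y\setminus S$. There $\sigma=\log(-\psi)\geq0$ satisfies
\[
-\ddc\sigma=\ddc\psi/|\psi|+i\partial\sigma\wedge\bar\partial\sigma\ge i\partial\sigma\wedge\bar\partial\sigma-C\omega .
\]
Let $f$ be smooth and convex on $(-\infty,0]$, with $f=0$ on $(-\infty,-2]$, $f(0)=1$ and $0\le f'\le1$. For $\varphi=f(-\sigma/R)$ we get
\[
\ddc\varphi\ge\frac{f'}R\big(i\partial\sigma\wedge\bar\partial\sigma-C\omega\big)\ge R\,i\partial\varphi\wedge\bar\partial\varphi-\frac CR\,\omega .
\]
Take $R=(1+C)N$, and multiply by a cut-off function supported in $Y'$ and equal to $1$ near $Y$.
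\end{proof}

\begin{lem}\label{lem:usc}
Let $g\ge0$ be an upper semicontinuous form over a closed set $K\subset X$, and let $\mathcal U$ be the set of continuous forms $B>g$ over $K$. Any two elements of $\mathcal U$ are strictly greater than a third one. Moreover, $\mathcal U$ is not empty, and each of its elements is the first term of a decreasing sequence in $\mathcal U$ which converges pointwise to $g$.
\end{lem}

\begin{proof}
For $x\in K$ and $\delta>0$, any continuous extension of $g(x)+\delta g_0(x)$ is greater than $g$ near $x$, by compactness of the unit sphere of $F_x$. If $\delta$ is small, it is also less than two given elements of $\mathcal U$ near $x$. Partitions of unity now show that $\mathcal U\ne\emptyset$, give the first assertion, and give $\inf_{B\in\mathcal U}\tr B=\tr g$, where traces are taken with respect to $g_0$.

By the Lindel\"of property, applied to the open sets $\{(x,a):a>\tr B(x)\}$, a countable subfamily has the same infimum. By the first assertion we find a decreasing sequence $B_j$ with prescribed first term and $\tr(B_j-g)\to0$. Since $B_j-g\ge0$, we have $B_j\to g$.
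\end{proof}

\section{Local smoothing along a submanifold}

In this section we smooth a form in one chart, and we compare the results in two charts.

Let $M\subset X$ be a locally closed submanifold and let $g\in\Neg(M,\gamma-\varepsilon\omega)$ with $\varepsilon\ge0$. An \emph{adapted ball} is a coordinate ball $B$ centered on $M$ such that, near $\overline B$, we are given a holomorphic frame of $F$ and coordinates $(x',x'')$ with $M=\{x''=0\}$. Fix a smooth radial probability density $\rho$ on $\mathbb C^{\dim M}$, supported in $\{1/2\le|y|\le1\}$. For small $t>0$ define, entry by entry,
\[
g_t(x',x''):=(g*\rho_t)(x')=\int g(x'+ty,0)\rho(y)\,dy .
\]
If $\dim M=0$, we let $g_t$ be the constant matrix $g$.

\begin{lem}\label{lem:local}
The forms $g_t$ are smooth and uniformly bounded on $B$, and they converge to $g$ at every point of $M\cap B$. Moreover:
\begin{enumerate}[(i)]
\item for each constant vector $\xi$, $\ddc g_t(\xi)\ge-C\omega$ on $B$, with $C$ independent of $t$;
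\item over $M\cap B$, for all $u\in T_M\otimes F$ of rank at most $m$ and all $\eta$,
\[
Lg_t(u,\eta)\ge\varepsilon\langle\omega,g_t\rangle-Ct|u|^2;
\]
\item if $g_t'$ comes from a second adapted ball $B'$, then $g_t-g_t'\to0$ uniformly on compact subsets of $M\cap B\cap B'$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\dim M>0$. The convergence and (i) follow from \eqref{eq:qpsh} and polarization.

For (ii), write $u=\sum_{j\le m}v_j\otimes\xi_j$. Apply (b) to the maps $f_y(\tau)=x'+ty+\sum\tau_jv_j$ and the sections $s_1=\xi_1+\tau_1\eta$, $s_j=\xi_j$ for $j>1$. After integration against $\rho(y)\,dy$ we have a smooth nonnegative function of $\tau$. Its value at $\tau=0$ is $Lg_t(u,\eta)-\varepsilon\langle\omega,g_t\rangle+O(t)|u|^2$. The error comes only from the variation of the coefficients of $\gamma-\varepsilon\omega$.

For (iii), let $s$ be a local holomorphic section. Since $g$ is locally bounded, $g_t(s)=g(s)*\rho_t+O(t)$ on $M$. By \eqref{eq:qpsh}, it suffices to compare the convolutions of a bounded psh function $w$ in two charts. We recall the argument, which is that of B\l ocki--Ko\l odziej \cite{BK07}. The supremum $w^*(x,t)$ of $w$ on the ball of center $x$ and radius $t$ is bounded, nondecreasing and convex in $\log t$. So for each fixed $a>1$,
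\begin{equation}\label{eq:slope}
w^*(x,at)-w^*(x,t/a)=O(1/|\log t|),
\end{equation}
locally uniformly in $x$. By Harnack's inequality, the mean of $w^*(x,t)-w$ on the sphere of radius $t$ is at most $C(w^*(x,t)-w^*(x,t/2))$. Hence $w*\rho_t-w^*(\cdot,t)\to0$ locally uniformly. Small balls in the two charts are comparable, so \eqref{eq:slope} completes the proof.
\end{proof}

Fix a compact set $K\subset X$. We call a family $(W_t)$ of smooth real functions on $X$ \emph{controlled} if $|W_t|\le C$ and $\ddc W_t\ge-C\omega$ at the points of $K$, with $C$ independent of $t$.

\begin{lem}\label{lem:control}
Let $w_t$ be smooth real functions on a coordinate ball $B$, with $|w_t|\le C$ and $\ddc w_t\ge-C\omega$. Let $\theta\in C_c^\infty(B)$ be real. There is a controlled family $(W_t)$ with $W_t=w_t$ near $\supp\theta$, which is monotone in $t$ if $(w_t)$ is. Moreover, $(\theta w_t)$ is a difference of two controlled families.
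\end{lem}

\begin{proof}
Choose $q\in C^\infty(X)$ with $q<-C-2$ near $\supp\theta$ and $q>C+2$ outside a compact subset of $B$. Let $W_t$ be a regularized maximum of $w_t$ and $q$ on $B$, and let $W_t=q$ elsewhere. This proves the first assertion. The square of a controlled family which is nonnegative on $K$ is controlled. So the second assertion follows, for $A$ large, from
\[
2\theta w_t=(W_t+A+\theta)^2-\big((W_t+A)^2+\theta^2+2A\theta\big).\qedhere
\]
\end{proof}

\section{Positivity of Levi pairs}

In this section we prove the inequality on which all our results rest.

Let $K\subset X$ be compact. A \emph{Levi pair} on $K$ consists of a finite positive measure $T$ on $\Sigma_K$ and a continuous real linear functional $\ell$ on the Banach space of continuous forms over $K$, such that
\begin{equation}\label{eq:pair}
\int LH\,dT=\ell(H)\quad\text{for every smooth form $H$ on $X$.}
\end{equation}
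The functional $\ell$ is a vector-valued measure. It therefore acts on bounded Borel forms, and dominated convergence applies.

\begin{lem}\label{lem:energy}
Let $(T,\ell)$ be a Levi pair on $K$.
\begin{enumerate}[(i)]
\item If $(W_t)$ is controlled, then $\int\big(|\partial W_t\cdot u|^2+|L(W_tg_0)|\big)dT$ is bounded.
\item If $(f_t)$ is a difference of two controlled families and $\sup_K|f_t|\to0$, then $\int|\partial f_t\cdot u|^2dT\to0$.
\item The functions of Lemma~\ref{lem:cutoff}, for $Y=K$, satisfy $\int|\partial\varphi_N\cdot u|^2dT\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $W_t\ge0$ on $K$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:lower}
L(W_tg_0)\ge-C(1+|\partial W_t\cdot u|)\quad\text{on }\Sigma_K .
\end{equation}
So \eqref{eq:square1} gives $L(W_t^2g_0)\ge|\partial W_t\cdot u|^2-C$. Since $\ell(W_t^2g_0)$ is bounded, so is $\int|\partial W_t\cdot u|^2dT$. By \eqref{eq:lower}, the negative part of $L(W_tg_0)$ is then bounded in $L^1(T)$. The integral of $L(W_tg_0)$ is $\ell(W_tg_0)$, which is bounded too.

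(ii) By \eqref{eq:square1} and (i),
\[
2\int|\partial f_t\cdot u|^2dT=\ell(f_t^2g_0)-2\int f_tL(f_tg_0)\,dT+\int f_t^2Lg_0\,dT\le C\sup_K|f_t| .
\]

(iii) By \eqref{eq:leibniz} and \eqref{eq:cutoff}, $L(\varphi_Ng_0)\ge(N-1)|\partial\varphi_N\cdot u|^2-C$ on $\Sigma_K$, while $\ell(\varphi_Ng_0)$ is bounded.
\end{proof}

We first treat the part of $K$ which lies in a submanifold.

\begin{lem}\label{lem:regular}
Let $(T,\ell)$ be a Levi pair on $K$, let $U\subset X$ be open, and let $M$ be a closed submanifold of $U$ containing $K\cap U$. Let $g\in\Neg(M,\gamma-\varepsilon\omega)$ with $\varepsilon\ge0$. Let $\varphi$ be a smooth real function on $X$ with $K\cap\supp\varphi\subset U$, and put $\chi=\varphi^2$. Then
\[
\ell(\chi g)\ge\int\Big(\langle\ddc\chi+\varepsilon\chi\omega,g\rangle-4g(\partial\varphi\cdot u)\Big)dT .
\]
\end{lem}

\begin{proof}
Cover $K':=K\cap\supp\varphi$ by finitely many adapted balls $B_i\Subset U$. Choose $0\le\theta_i\in C_c^\infty(B_i)$ with $\sum\theta_i=1$ on a neighborhood $U'$ of $K'$.

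In the coordinates of $B_i$, the form $\theta_i|x''|^2g_0$ vanishes over $K$. On $\Sigma_K$, its image under $L$ is $\theta_i\sum|u_j|^2$, the sum being over the $x''$-directions. By \eqref{eq:pair}, we conclude that $u\in T_M\otimes F$ for $T$-almost every point of $\Sigma_{K'}$.

Let $g_{i,t}$ be the smoothing of $g$ in $B_i$. Put $H_t=\sum\theta_ig_{i,t}$ and $e_{i,t}=g_{i,t}-H_t$. The derivatives of $\sum\theta_i$ vanish on $U'$, so \eqref{eq:leibniz} gives, on $\Sigma_K$,
\begin{equation}\label{eq:glue}
\begin{split}
L(\chi H_t)&=\sum_i\theta_iL(\chi g_{i,t})+R_t,\\
R_t&=\sum_i\Big(2\re D(\chi e_{i,t})(\partial\theta_i\cdot u)+\langle\ddc\theta_i,\chi e_{i,t}\rangle\Big).
\end{split}
\end{equation}

We claim that $R_t\to0$ in $L^1(T)$. Choose $\theta\in C_c^\infty(B_i\cap U')$ equal to $1$ near $K'\cap\supp\theta_i$. Let $f_t$ be the real or imaginary part of an entry of
\[
\theta e_{i,t}=\sum_j\theta\theta_j(g_{i,t}-g_{j,t})
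\]
in the frame of $B_i$. By polarization, $f_t$ is a finite sum of terms $a\,g_{j,t}(\xi)$, where $a\in C_c^\infty(B_j)$ is real and independent of $t$, and $\xi$ is constant in the frame of $B_j$. By Lemmas~\ref{lem:local}(i) and~\ref{lem:control}, $(f_t)$ is a difference of controlled families. By Lemma~\ref{lem:local}(iii), $\sup_K|f_t|\to0$. The $i$-th term of $R_t$ is bounded by a constant times the sum of $|f_t|+|\partial f_t\cdot u|$ over these finitely many functions. So Lemma~\ref{lem:energy}(ii) proves the claim.

By \eqref{eq:square2} and Lemma~\ref{lem:local}(ii), we have $T$-almost everywhere over $K'\cap B_i$
\[
L(\chi g_{i,t})\ge\langle\ddc\chi+\varepsilon\chi\omega,g_{i,t}\rangle-4g_{i,t}(\partial\varphi\cdot u)-Ct .
\]
Insert this in \eqref{eq:glue}, integrate against $T$ and let $t\to0$. Since $g_{i,t}\to g$ boundedly at every point of $K'\cap B_i$, the lemma follows by dominated convergence.
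\end{proof}

\begin{prop}\label{prop:key}
Let $V\subset X$ be a closed analytic subset and let $(T,\ell)$ be a Levi pair on a compact set $K\subset V$. Then $\ell(g)\ge0$ for every $g\in\Neg(V,\gamma)$.
\end{prop}

\begin{proof}
We use induction on $\dim V$, starting from $V=\emptyset$. Let $S$ be the union of $V_{\mathrm{sing}}$ and of the components of dimension less than $\dim V$. Then $\dim S<\dim V$, and $M=V\setminus S$ is a closed submanifold of $X\setminus S$. Take $\varphi_N$ from Lemma~\ref{lem:cutoff} with $Y=K$ and $O=X$, and put $\chi_N=\varphi_N^2$. On $K$ we have
\[
0\le\chi_N\le\one_M,\qquad\chi_N\to\one_M,\qquad\ddc\chi_N\ge-2\omega/N .
\]

\emph{Step 1: the measures created by the cut-off.} For a bounded Borel form $B$ over $K$, put
\[
\nu_N(B):=\int\langle\ddc\chi_N+2\omega/N,B\rangle\,dT .
\]
Then $\nu_N(B)\ge0$ if $B\ge0$. For smooth $H$, \eqref{eq:leibniz} and \eqref{eq:pair} give
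\begin{equation}\label{eq:nuN}
\nu_N(H)=\ell(\chi_NH)-\int\chi_NLH\,dT-2\re\int DH(\partial\chi_N\cdot u)\,dT+\frac2N\int\langle\omega,H\rangle\,dT .
\end{equation}
By Lemma~\ref{lem:energy}(iii), this converges to
\begin{equation}\label{eq:nu}
\nu(H):=\ell(\one_MH)-\int\one_M\,LH\,dT .
\end{equation}
In particular $\nu_N(g_0)$ is bounded, so the $\nu_N$ have bounded norms. Hence $\nu$ extends to a positive continuous functional, and $\nu_N(B)\to\nu(B)$ for all continuous $B$.

\emph{Step 2: a Levi pair on the singular stratum.} Put $\ell':=\one_S\ell+\nu$. By \eqref{eq:pair} and \eqref{eq:nu}, $\ell'(H)=\int\one_S\,LH\,dT$ for smooth $H$. So $\ell'$ is supported in $K\cap S$, and $(\one_ST,\ell')$ is a Levi pair on $K\cap S$. Since $g|_S\in\Neg(S,\gamma)$, the induction hypothesis gives
\begin{equation}\label{eq:induction}
\ell(\one_Sg)+\nu(g)\ge0 .
\end{equation}

\emph{Step 3: $\nu_N(g)\to\nu(g)$.} This needs proof because $g$ is not continuous. Let $(W_t)$ be a controlled family which decreases to a function $W$ as $t\downarrow0$. Apply \eqref{eq:nuN} and \eqref{eq:nu} to $H=W_tg_0$. With $b_t:=1+|\partial W_t\cdot u|$, we have $LH\ge-Cb_t$ and $|DH(\zeta)|\le Cb_t|\zeta|$ on $\Sigma_K$. Hence
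\[
\nu_N(H)-\nu(H)\ge-C\int(\one_M-\chi_N)\,d|\ell|-C\int\big(\one_M-\chi_N+|\partial\chi_N\cdot u|\big)b_t\,dT-\frac CN .
\]
By Lemma~\ref{lem:energy}, the $b_t$ are bounded in $L^2(T)$, and the factor in front of $b_t$ tends to $0$ in $L^2(T)$. So the right side tends to $0$ as $N\to\infty$, \emph{uniformly in $t$}. Letting first $t\to0$, we obtain
\begin{equation}\label{eq:liminf}
\liminf_N\nu_N(Wg_0)\ge\nu(Wg_0).
\end{equation}
On the other hand, for continuous $B\ge0$,
\[
\limsup_N\nu_N(WB)\le\inf_t\nu(W_tB)=\nu(WB).
\]
If $0\le B\le g_0$, we apply this to both $B$ and $g_0-B$ and compare with \eqref{eq:liminf}. It follows that $\nu_N(WB)\to\nu(WB)$. By linearity the same holds for every continuous form $B$.

It remains to write $g|_K$ as a finite sum of such products $WB$. By a partition of unity and polarization, $g|_K$ is a finite sum of terms $g(s)\,\theta B$. Here $\theta$ is smooth and supported in a small ball, $s$ is a holomorphic section on that ball, and $B$ is continuous. By \eqref{eq:qpsh} and Theorem~\ref{thm:FN}, the balls may be chosen so that $g(s)+A|x|^2$ is the restriction of a psh function $w$ defined near the closed ball. Replacing $w$ by $\max\{w,0\}$, we may assume it bounded. The functions $w_t=w*\rho_t-A|x|^2$, where now $\rho$ is a radial mollifier in all the variables, decrease to $g(s)$ on $V$. Lemma~\ref{lem:control} gives a decreasing controlled family whose limit equals $g(s)$ on $K\cap\supp\theta$. This completes Step 3.

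\emph{Step 4: conclusion.} Lemma~\ref{lem:regular} with $\varepsilon=0$ and Lemma~\ref{lem:energy}(iii) give $\ell(\chi_Ng)\ge\nu_N(g)-o(1)$, since $g$ is bounded over $K$. By Step 3, $\ell(\one_Mg)\ge\nu(g)$. Together with \eqref{eq:induction}, this yields $\ell(g)\ge0$.
\end{proof}

\section{Strict smooth approximation inside a gap}\label{sec:approx}

In this section we deduce the approximation theorem by separation. We take $g_0$ strictly $\gamma$-negative.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
In the Banach space of continuous forms over $K$, consider
\[
\mathcal O=\{B:g<B<h\},\qquad\mathcal P=\{H|_K:H\text{ smooth on }X,\ LH>0\text{ on }\Sigma_K\}.
\]
The set $\mathcal O$ is convex. It is open because $g$ is upper semicontinuous, and it is not empty by Lemma~\ref{lem:usc}. The set $\mathcal P$ is a convex cone containing $g_0$.

Suppose that $\mathcal O\cap\mathcal P=\emptyset$. By the Hahn--Banach theorem there is a continuous functional $\ell$ with $\ell<0$ on $\mathcal O$ and $\ell\ge0$ on $\mathcal P$. If $H$ is smooth and $LH\ge0$ on $\Sigma_K$, then $H+\delta g_0\in\mathcal P$ for all $\delta>0$, so $\ell(H)\ge0$. Thus $LH\mapsto\ell(H)$ is a well-defined positive functional on a subspace of $C(\Sigma_K)$ which contains the strictly positive function $Lg_0$. It extends to a positive measure $T$, and $(T,\ell)$ is a Levi pair. Since $\ell\neq0$, we have $T\ne0$, and so $\ell(g_0)=\int Lg_0\,dT>0$.

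By Lemma~\ref{lem:usc}, there are $B_j\in\mathcal O$ decreasing to $g$. Fix $\delta>0$ with $B_1+\delta g_0<h$. Then $B_j+\delta g_0\in\mathcal O$ for all $j$, whence $\ell(g)\le-\delta\ell(g_0)<0$. This contradicts Proposition~\ref{prop:key}. Any element of $\mathcal O\cap\mathcal P$ proves the theorem.
\end{proof}

\section{Dominated patching without maxima}

In this section we insert a metric given near $V$ into a larger global metric. The lemma takes the place of the dominated patching lemma of \cite{NPSWZ}.

\begin{lem}\label{lem:patch}
Let $Y\subset X$ be compact, let $K=V\cap Y$, and let $O$ be an open neighborhood of $K$. Let $G,H$ be smooth forms on $X$ such that $LG>0$ on $\Sigma_Y$, $LH>0$ on $\Sigma_K$, and $H<G$ over $K$. Then there is a smooth form $G'$ on $X$ such that
\begin{itemize}
\item $LG'>0$ on $\Sigma_Y$;
\item $G'\le G$ over $Y$, with equality over $Y\setminus O$;
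\item $G'=H$ near $K$.
\end{itemize}
\end{lem}

\begin{proof}
Put $P=G-H$. After shrinking $O$, there is $c>0$ such that $P\ge cg_0$ over $Y\cap O$, and $LG\ge c$, $LH\ge c$ on $\Sigma_{Y\cap O}$. Take $\varphi=\varphi_N$ from Lemma~\ref{lem:cutoff} with $S=V$, and set
\[
G':=H+\varphi P=(1-\varphi)H+\varphi G .
\]
The last two properties are clear, and $G'=G$ near $Y\setminus O$. On $\Sigma_{Y\cap O}$, \eqref{eq:leibniz} and \eqref{eq:cutoff} give
\begin{align*}
LG'&=(1-\varphi)LH+\varphi LG+2\re DP(\partial\varphi\cdot u)+\langle\ddc\varphi,P\rangle\\
&\ge c-C|\partial\varphi\cdot u|+cN|\partial\varphi\cdot u|^2-\frac CN\\
&\ge c-\frac{C^2}{4cN}-\frac CN ,
\end{align*}
where $C$ does not depend on $N$. This is positive for large $N$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_0$ be strictly $\gamma$-negative, let $\tau$ be a smooth psh exhaustion function, and put $X_j=\{\tau\le j\}$. If $X$ is compact we take $\tau=0$. By \eqref{eq:exp}, $e^{\kappa(\tau)}g_0$ is strictly $\gamma$-negative for every smooth convex nondecreasing $\kappa$. By Lemma~\ref{lem:usc}, there are continuous forms $h_j>g$ over $V$ which decrease to $g$.

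We shall construct smooth strictly $\gamma$-negative metrics $G_j$ on $X$, $j\ge0$, with $G_j>g$ over $V$, such that for $j\ge1$
\begin{align}
G_j&<h_j+2^{-j}g_0&&\text{over }V\cap X_j,\label{eq:G1}\\
G_j&\le G_{j-1}+2^{-j}g_0&&\text{over }X_j,\label{eq:G2}\\
G_j&=G_{j-1}+2^{-j}g_0&&\text{over }\{x\in X_j:\operatorname{dist}(x,V)\ge1/j\}.\label{eq:G3}
\end{align}
Since $g$ is locally bounded, we can take $G_0=e^{\kappa(\tau)}g_0$ with $\kappa$ large enough.

Assume that $G_{j-1}$ has been found, and put $K=V\cap X_{j+2}$. By Lemma~\ref{lem:usc} and Theorem~\ref{thm:approx}, there is a smooth form $H$ with $LH>0$ on $\Sigma_K$ and
\[
g<H,\qquad H<h_j,\qquad H<G_{j-1}\qquad\text{over }K.
\]
Let $G'$ be given by Lemma~\ref{lem:patch} for $Y=X_{j+2}$, $G=G_{j-1}$ and $O=\{\operatorname{dist}(\cdot,V)<1/j\}$. It is a strictly $\gamma$-negative metric near $X_{j+2}$.

We now make it global. Let $\theta\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,j+1]$ and to $0$ on $[j+2,\infty)$. Let $\kappa$ be smooth, convex and nondecreasing, with $\kappa=0$ on $(-\infty,j]$, $\kappa\ge1$ on $[j+1,\infty)$, and $e^{\kappa(\tau)}g_0>g$ over $V\cap\{\tau\ge j+1\}$. For $A\ge1$ put
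\[
G_j:=\theta(\tau)G'+2^{-j}e^{A\kappa(\tau)}g_0 .
\]
Outside the compact set $Q=\{j+1\le\tau\le j+2\}$, this metric is strictly $\gamma$-negative. On $\Sigma_Q$, formula \eqref{eq:exp} gives
\[
L\big(e^{A\kappa(\tau)}g_0\big)\ge c\,e^A(1+A)^{-2},
\]
while $L(\theta(\tau)G')$ is bounded independently of $A$. So $G_j$ is strictly $\gamma$-negative on $X$ for large $A$.

Over $V\cap X_{j+1}$ we have $G_j>H>g$. Over the rest of $V$ we have $G_j>g$ as soon as $2^{-j}e^{A-1}\ge1$. Finally, $G_j=G'+2^{-j}g_0$ over $X_j$, which gives \eqref{eq:G1}--\eqref{eq:G3}.

By \eqref{eq:G2}, the strictly $\gamma$-negative metrics $G_j+2^{-j}g_0$ are eventually decreasing on each compact set. Their limit $G$ therefore belongs to $\Neg(X,\gamma)$. By \eqref{eq:G1}, we have $g\le G\le\lim h_j=g$ over $V$. By \eqref{eq:G3}, the sequence is eventually constant near each point of $X\setminus V$. Hence $G$ is a smooth strictly $\gamma$-negative metric there.
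\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Take $m=1$ in the Griffiths case and $m=r$ in the dual Nakano case. If $X$ is compact, $F$ has a smooth strictly $0$-negative metric by assumption. If $X$ is Stein, let $\tau$ be a smooth strictly psh exhaustion function. By \eqref{eq:exp}, $e^{\kappa(\tau)}g_0$ is strictly $0$-negative when $\kappa$ is convex and increases fast enough. In both cases we apply Theorem~\ref{thm:main} with $\gamma=0$ to the dual of the given metric.

For the strict statement, compactness gives $0<\varepsilon'\le\varepsilon$ such that the smooth metric is strictly $(-\varepsilon'\omega)$-negative. We then apply Theorem~\ref{thm:main} with $\gamma=-\varepsilon'\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
That (i) implies (ii) follows by restriction, since $V$ is compact.

Assume that (ii) holds and (i) fails. Then the subspace $\{LH:H\text{ smooth}\}$ of $C(\Sigma_V)$ contains no strictly positive function. By the Hahn--Banach theorem, it is annihilated by a nonzero positive measure $T$. Let $K\subset V$ be the smallest analytic subset such that $T$ is carried by $\Sigma_K$. Then $(T,0)$ is a Levi pair on $K$.

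Choose an irreducible component $Z$ of $K$, and take $Z'$, $\varepsilon$, $g$ as in (ii). Let $S$ be the union of $Z'$ and of the other components of $K$, and put $M=K\setminus S$. Let $\chi_N=\varphi_N^2$, with $\varphi_N$ from Lemma~\ref{lem:cutoff} for $S$ and $Y=K$. Since $g$ is bounded and $\ddc\chi_N\ge-2\omega/N$, Lemma~\ref{lem:regular} gives
\[
\varepsilon\int\chi_N\langle\omega,g\rangle\,dT\le\frac CN+C\int|\partial\varphi_N\cdot u|^2dT .
\]
The right side tends to $0$ by Lemma~\ref{lem:energy}(iii). As $g$ is positive definite over $M$, we get $u=0$ almost everywhere on $\Sigma_M$. Since $\chi_N$ vanishes near $S$, it follows that
\[
0=\int L(\chi_Ng_0)\,dT=\int_{\Sigma_M}\chi_N|\eta|^2dT\longrightarrow\int_{\Sigma_M}|\eta|^2dT .
\]
But $(u,\eta)$ is a unit vector, so $T(\Sigma_M)=0$. Thus $T$ is carried by $\Sigma_S$, which contradicts the minimality of $K$.
\end{proof}

\end{document}
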